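\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Wp}{\mathcal W_p}
\newcommand{\Wo}{\mathcal W_1}
\newcommand{\Wt}{\mathcal W_2}
\newcommand{\dwp}{d_{\mathcal W_p}}
\newcommand{\dwo}{d_{\mathcal W_1}}
\newcommand{\zo}{([0,1])}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\isom}{\mathrm{Isom}}

\title[Isometries of $\Wp\zo$ and $\Wp(\R)$]{Isometries of Wasserstein spaces over the real line\\ -- a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 54E40; 46E27. Secondary: 49Q22; 60B05}
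\keywords{Wasserstein space, isometric embedding, isometric rigidity, quantile function}

\begin{document}

\begin{abstract}
Geh\'er, Titkos and Virosztek classified the isometries of the Wasserstein spaces $\Wp(\R)$ and $\Wp\zo$. The first space is isometrically rigid exactly when $p\neq2$, the second exactly when $p\neq1$. We give a short elementary proof of their classification, including its statements about isometric embeddings that are not assumed to be surjective. The main observation is that for $p>1$, except in $\Wt(\R)$, a measure concentrated on $\{0,1\}$ is determined by its distances from three Dirac masses. This follows from a scalar inequality. It replaces the Banach--Lamperti theorem, the extension of isometries to $L^p$, and the dyadic induction of the original proof.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and earlier work}
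Every isometry of a metric space $X$ acts on the Wasserstein space $\Wp(X)$ by push-forward, and one would like to know whether $\Wp(X)$ has any other isometries. Kloeckner \cite{K} showed that it does when $p=2$ and $X$ is Euclidean, and he found a whole flow of exotic isometries when $X=\R$. Geh\'er, Titkos and Virosztek \cite{GTV1} then settled the real line for all other $p\geq1$, and the unit interval for all $p\geq 1$.

Their proof consists of four separate arguments. For $\Wo\zo$ it analyses the equality case of the Harris inequality. For $\Wp\zo$ with $p>1$ it runs an induction over measures with $2^n$ atoms of equal weight, solving an extremal problem at each level. For $\Wo(\R)$ it studies the diameters of metric midpoint sets. For $\Wp(\R)$ with $p>1$ it extends an isometric embedding to the whole of $L^p$ with the help of Mankiewicz's theorem, and then applies the Banach--Lamperti theorem \cite{L}.

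Later papers offer alternatives to some of these steps. Dirac masses were characterized by the extendability of geodesics over Hilbert spaces of dimension at least two in \cite{GTV2}, and over strictly convex finite-dimensional normed spaces by Balogh, Str\"oher, Titkos and Virosztek \cite{BSTV}. The latter result already shortens the case of $\Wo(\R)$ considerably. If $p$ is not an even integer, the atoms of a measure $\mu$ can be recovered from finite differences of order $2\lceil p/2\rceil$ of the potential $c\mapsto\dwp^p(\mu,\delta_c)$, see \cite{GTV2}. Str\"oher \cite{S} recently used this method for compact subsets of the line. For even $p$ the potential does not determine the measure, and for $p=4,6,\dots$ both \cite{GTV2} and \cite{BSTV} rely on the one-dimensional theorem of \cite{GTV1}.

\subsection{Main results, outline of the proof}
We prove the following classification, in which $C_2$ is the cyclic group of order two. The entry for $\Wt(\R)$ is due to Kloeckner \cite{K}, and the others are the main result of \cite{GTV1}.
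\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{|c|c|c|}
\hline
 & \isom(\Wp\zo) & \isom(\Wp(\R))\\
\hline
p=1 & C_2\times C_2\ \text{(not rigid)} & \isom(\R)\ \text{(rigid)}\\
\hline
p>1,\ p\neq2 & C_2\ \text{(rigid)} & \isom(\R)\ \text{(rigid)}\\
\hline
p=2 & C_2\ \text{(rigid)} & \isom(\R)\ltimes\isom(\R)\ \text{(not rigid)}\\
\hline
\end{array}
\]
We also prove the stronger statements of \cite{GTV1}. On the interval, every isometric embedding is surjective. On the line, for $p\neq1,2$, every isometric embedding is a trivial isometry followed by the addition of a fixed quantile function.

Section \ref{s:key} contains the step common to all cases: outside $\Wt(\R)$, an isometric embedding that fixes the Dirac masses is the identity. The point is that for $p>1$ there is no need to recover a general measure from its potential. An embedding acts affinely on quantile functions, so it is enough to recover the measures concentrated on $\{0,1\}$. Three values of the potential do this, whether or not $p$ is even. On the line we use the scalar form of Clarkson's inequality \cite{C}, whose equality case is also the starting point of Lamperti's proof \cite{L}. We need it only for the pair of numbers $x$ and $1-x$, and we include its one-line proof.

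It remains to reduce a given embedding to one that fixes the Dirac masses. This is done for the interval in Section \ref{s:interval} and for the line in Section \ref{s:line}. These reductions are shortened forms of known arguments, credited where they occur. In particular, we claim no new idea for $\Wo(\R)$. The rest of the paper does not depend on Subsection \ref{ss:two}, where we complete the table by deriving Kloeckner's entry, together with the formula of \cite{GTV1} for the exotic flow.

\subsection{Preliminaries}
Throughout, $1\leq p<\infty$ and $X$ is either $[0,1]$ or $\R$.

\begin{definition}[Wasserstein space]
The space $\Wp(X)$ consists of the Borel probability measures on $X$ with finite $p$th moment. Its metric is given by
\[
\dwp^p(\mu,\nu)=\inf_\pi\int_{X\times X}|x-y|^p\dd\pi(x,y),
\]
where $\pi$ ranges over the probability measures with marginals $\mu$ and $\nu$. In particular, $\dwp^p(\mu,\delta_c)=\int|x-c|^p\dd\mu(x)$. We write $m(\mu)$ for the mean of $\mu$.
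\end{definition}

\begin{definition}[Embeddings, isometries, rigidity]
An \emph{isometric embedding} of a metric space is a distance preserving map of the space into itself, and an \emph{isometry} is a surjective one. The push-forward maps $\psi_\#$ with $\psi\in\isom(X)$ are the \emph{trivial} isometries of $\Wp(X)$. The space is \emph{rigid} if it has no others.
\end{definition}

Let $F_\mu(x)=\mu((-\infty,x])$, and let $F_\mu^{-1}(y)=\sup\{x\in\R: F_\mu(x)\leq y\}$, $0<y<1$, be the quantile function of $\mu$. We use only the following classical facts about optimal transport, see \cite{Va} and \cite[Section 2.2]{Vi}. The map $\mu\mapsto F_\mu^{-1}$ is a bijection from $\Wp(X)$ onto the set of nondecreasing right-continuous functions $(0,1)\to X$ that belong to $L^p(0,1)$, and
\begin{equation}\label{eq:quantile}
\dwp(\mu,\nu)=\big\|F_\mu^{-1}-F_\nu^{-1}\big\|_p,
\qquad
\dwo(\mu,\nu)=\int_X|F_\mu(x)-F_\nu(x)|\dd x.
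\end{equation}

We identify each measure with its quantile function. \emph{All linear combinations of elements of $\Wp(X)$ are taken in $L^p(0,1)$.} Thus $\Wp(X)$ is a closed convex set, and $\Wp(\R)$ is a cone. The nondecreasing step functions with values in $X$, that is, the finitely supported measures, are dense in $\Wp(X)$. The Dirac mass $\delta_t$ is the constant function $t$. For $0\leq t\leq1$ we denote by $\beta_t$ the measure with mass $1-t$ at $0$ and mass $t$ at $1$. As a function on $(0,1)$, it is the indicator of $[1-t,1)$.

The next lemma is the standard consequence of strict convexity.

\begin{lemma}\label{lem:affine}
If $p>1$, then every isometric embedding $\varphi$ of $\Wp(X)$ is affine. That is, if $f,f_1,\dots,f_n\in\Wp(X)$ and $f=\sum c_if_i$ with real coefficients of sum $1$, then $\varphi(f)=\sum c_i\varphi(f_i)$.
\end{lemma}

\begin{proof}
Let $0\leq s\leq1$. Since $L^p$ is strictly convex, $(1-s)g+sh$ is its only point at distance $s\|g-h\|_p$ from $g$ and $(1-s)\|g-h\|_p$ from $h$. Hence $\varphi$ preserves convex combinations. In the general case, move the terms with $c_i<0$ to the left-hand side and divide by the sum of the positive $c_i$. Both sides become convex combinations.
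\end{proof}

\section{Embeddings that fix the Dirac masses}\label{s:key}

We first show that, in the cases we need, a measure is determined by its distances from Dirac masses. Part (i) below is the argument of \cite[Claim 2.4]{GTV1}. Part (ii) is the main observation of this paper.

\begin{claim}\label{claim:key}
Let $\mu,\nu\in\Wp(X)$ satisfy
\begin{equation}\label{eq:potential}
\int|x-c|^p\dd\mu(x)=\int|x-c|^p\dd\nu(x)\qquad(c\in X).
\end{equation}
Then $\mu=\nu$ in each of the following cases:
\begin{itemize}
\item[(i)] $p=1$;
\item[(ii)] $p>1$, $(p,X)\neq(2,\R)$, and $\mu=\beta_t$ for some $t\in[0,1]$.
\end{itemize}
\end{claim}

\begin{proof}
(i) By dominated convergence, the right derivative of $c\mapsto\int|x-c|\dd\mu(x)$ is $2F_\mu(c)-1$. So $F_\mu(c)=F_\nu(c)$ for all $c\in X$ with $c<\sup X$, and $\mu=\nu$.

(ii) Put
\[
H(x)=
\begin{cases}
1-x^p-(1-x)^p & \text{if } X=[0,1],\\
1+|2x-1|^p-2|x|^p-2|1-x|^p & \text{if } X=\R.
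\end{cases}
\]
Then $H(0)=H(1)=0$, and $H$ is nonzero and of constant sign on $X\setminus\{0,1\}$. On the interval this holds because $x^p<x$ for $0<x<1$. On the line, for $p>2$ and $x\neq0,1$, the convexity and the strict superadditivity of $u\mapsto u^{p/2}$ give
\[
\frac{1+|2x-1|^p}{2}\geq\left(\frac{1+(2x-1)^2}{2}\right)^{p/2}
=\big(x^2+(1-x)^2\big)^{p/2}>|x|^p+|1-x|^p.
\]
For $p<2$ the function $u\mapsto u^{p/2}$ is concave and strictly subadditive, so both inequalities are reversed.

Using \eqref{eq:potential} with $c=0,\frac12,1$, we get $\int H\dd\nu=\int H\dd\beta_t=0$. Hence $\nu$ is concentrated on $\{0,1\}$, and \eqref{eq:potential} with $c=0$ reads $\nu(\{1\})=t$.
\end{proof}

\begin{proposition}\label{prop:identity}
Let $(p,X)\neq(2,\R)$. If an isometric embedding $\varphi$ of $\Wp(X)$ fixes every Dirac mass, then it is the identity.
\end{proposition}

\begin{proof}
Every measure $\mu$ satisfies \eqref{eq:potential} with $\nu=\varphi(\mu)$. For $p=1$ we are done by Claim \ref{claim:key}(i). For $p>1$, Claim \ref{claim:key}(ii) shows that $\varphi$ fixes every $\beta_t$. Each step function is a linear combination of the indicators $\beta_t$, and since $\beta_0=0$, the coefficients can be chosen to have sum $1$. By Lemma \ref{lem:affine}, $\varphi$ fixes all step functions in $\Wp(X)$, and these are dense.
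\end{proof}

\section{Isometries of $\Wp\zo$}\label{s:interval}

Let $r(x)=1-x$ be the reflection of $[0,1]$. If $f,g\in\Wp\zo$ have distance $1$, then $\{f(y),g(y)\}=\{0,1\}$ for almost every $y$. Thus $f$ and $g=1-f$ are both nondecreasing, so they are the constants $0$ and $1$. Every isometric embedding $\varphi$ therefore permutes $\delta_0$ and $\delta_1$. After replacing $\varphi$ by $r_\#\varphi$ if necessary, we have
\begin{equation}\label{eq:normal}
\varphi(\delta_0)=\delta_0,\qquad\varphi(\delta_1)=\delta_1.
\end{equation}

\subsection{$p=1$ -- The Klein group}
We recall the mass-splitting isometry found in \cite{GTV1}.

\begin{definition}[Flip]
For $\mu\in\Wo\zo$, let $j(\mu)$ be the probability measure on $[0,1]$ with $F_{j(\mu)}=F_\mu^{-1}$ on $(0,1)$.
\end{definition}

By \eqref{eq:quantile}, $j$ preserves distances. It interchanges $\delta_t$ and $\beta_{1-t}$ for every $t\in[0,1]$, so $j^2=\id$ by Proposition \ref{prop:identity}. In particular, $j$ is an isometry.

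As in \cite[Claim 2.3]{GTV1}, we look at the pairs $\delta_t,\beta_t$. The product coupling takes the place of the Harris inequality, and only one member of the image pair has to be identified.

\begin{theorem}[{\cite[Theorem 2.5]{GTV1}}]\label{thm:W1I}
The isometric embeddings of $\Wo\zo$ are exactly $\id$, $r_\#$, $j$ and $r_\#j$. They are all surjective, and they form a group isomorphic to $C_2\times C_2$.
\end{theorem}

\begin{proof}
The isometry $J=r_\#j$ sends $\delta_t$ to $\beta_t$. It suffices to show that an embedding $\varphi$ satisfying \eqref{eq:normal} equals $\id$ or $J$. Such a $\varphi$ preserves the mean, because $m(\mu)=\dwo(\mu,\delta_0)$. Fix $0<t<1$. The measures $\mu=\varphi(\delta_t)$ and $\nu=\varphi(\beta_t)$ have mean $t$, and their distance is $\dwo(\delta_t,\beta_t)=2t(1-t)$. Hence
\begin{align*}
2t(1-t)&\leq\iint|x-y|\dd\mu(x)\dd\nu(y)\\
&\leq\iint\big(x(1-y)+y(1-x)\big)\dd\mu(x)\dd\nu(y)=2t(1-t).
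\end{align*}
The pointwise inequality used here follows from $x-y=x(1-y)-y(1-x)$, and it is strict on $(0,1)^2$. So $\mu((0,1))\,\nu((0,1))=0$. Thus one of $\mu$ and $\nu$ is concentrated on $\{0,1\}$, and since it has mean $t$, it equals $\beta_t$.

Consequently, the relatively closed sets
\[
\{t\in(0,1):\varphi(\delta_t)=\beta_t\}\qquad\text{and}\qquad\{t\in(0,1):\varphi(\beta_t)=\beta_t\}
\]
cover $(0,1)$. They are disjoint because $\varphi$ is injective, so one of them is the whole of $(0,1)$. Together with \eqref{eq:normal}, this says that $J^{-1}\varphi$ or $J^{-1}\varphi J$ fixes every Dirac mass. Proposition \ref{prop:identity} gives $\varphi=J$ or $\varphi=\id$.

Finally, the four maps take different values at $\delta_{1/3}$. A group of order four with two different involutions, here $r_\#$ and $j$, is isomorphic to $C_2\times C_2$.
\end{proof}

\subsection{$p>1$ -- Rigidity}

\begin{theorem}[{\cite[Theorem 2.6]{GTV1}}]\label{thm:WpI}
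For $p>1$, the only isometric embeddings of $\Wp\zo$ are $\id$ and $r_\#$.
\end{theorem}

\begin{proof}
An embedding satisfying \eqref{eq:normal} fixes all constant functions by Lemma \ref{lem:affine}. By Proposition \ref{prop:identity} it is the identity.
\end{proof}

\section{Isometries of $\Wp(\R)$}\label{s:line}

\subsection{$p=1$ -- Rigidity}
The following criterion is the one-dimensional case of \cite[Proposition 2.4]{BSTV}, which goes back to \cite[Lemma 3.5]{GTV2} and, for $p=2$, to \cite{K}. With quantile functions its proof takes a few lines.

\begin{claim}\label{claim:dirac}
A function $f\in\Wo(\R)$ is constant if and only if for every $g\in\Wo(\R)\setminus\{f\}$ there is an $h\in\Wo(\R)\setminus\{g\}$ such that
\begin{equation}\label{eq:between}
\|f-h\|_1=\|f-g\|_1+\|g-h\|_1.
\end{equation}
\end{claim}

\begin{proof}
If $f$ is constant, take $h=2g-f$. Otherwise, choose a constant $g$ such that $f<g$ near $0$ and $f>g$ near $1$. Equation \eqref{eq:between} forces $g$ to lie between $f$ and $h$ almost everywhere. So $h\geq g$ near $0$ and $h\leq g$ near $1$. As $h$ is nondecreasing, $h=g$.
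\end{proof}

\begin{theorem}[{\cite[Theorem 3.7]{GTV1}}]\label{thm:W1R}
Every isometry of $\Wo(\R)$ is trivial.
\end{theorem}

\begin{proof}
By Claim \ref{claim:dirac}, an isometry $\varphi$ permutes the Dirac masses. Since $\dwo(\delta_s,\delta_t)=|s-t|$, we have $\varphi(\delta_t)=\delta_{\psi(t)}$ for some $\psi\in\isom(\R)$. Now apply Proposition \ref{prop:identity} to $\psi_\#^{-1}\varphi$.
\end{proof}

As noted in \cite{GTV1}, it follows that $j$ does not extend to an isometry of $\Wo(\R)$. Nor does $\isom(\Wo\zo)$ embed into $\isom(\Wo(\R))$ as a group, because the product of two different reflections of $\R$ has infinite order.

\subsection{$p>1$, $p\neq2$ -- Isometric embeddings}
The next reduction is \cite[Lemma 3.15]{GTV1}. We obtain it by rescaling instead of comparing slopes. It holds for $p=2$ as well.

\begin{claim}\label{claim:reduction}
Let $p>1$. Every isometric embedding of $\Wp(\R)$ has the form
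\begin{equation}\label{eq:form}
\varphi(f)=\psi_\#(\varphi_0(f))+g,
\end{equation}
where $\psi\in\isom(\R)$, $g\in\Wp(\R)$, and $\varphi_0$ is an isometric embedding that fixes every Dirac mass. If a map of this form is surjective, then $g$ is constant, and so it can be absorbed into $\psi$.
\end{claim}

\begin{proof}
Put $g=\varphi(0)$ and $\tilde\varphi(f)=\varphi(f)-g$. By Lemma \ref{lem:affine}, $\tilde\varphi(tf)=t\tilde\varphi(f)$ whenever $f$ and $tf$ lie in $\Wp(\R)$. Therefore
\[
\tilde\varphi(f)=\lim_{t\to+\infty}\frac{\varphi(tf)}{t}\in\Wp(\R),
\]
since $\Wp(\R)$ is a closed cone. Thus $\tilde\varphi$ is an isometric embedding of $\Wp(\R)$ fixing $0$. Both $\tilde\varphi(1)$ and $-\tilde\varphi(1)=\tilde\varphi(-1)$ are nondecreasing and have norm $1$, so $\tilde\varphi(1)$ is a constant $\varepsilon=\pm1$. Hence $\tilde\varphi(\delta_t)=\delta_{\varepsilon t}$ for all $t\in\R$, and \eqref{eq:form} holds with $\psi(t)=\varepsilon t$ and $\varphi_0=\psi_\#^{-1}\tilde\varphi$.

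If a map of the form \eqref{eq:form} takes the value $0$, then $-g$ is nondecreasing, so $g$ is constant.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.16]{GTV1}}]\label{thm:WpR}
Let $p>1$, $p\neq2$. The isometric embeddings of $\Wp(\R)$ are exactly the maps $\varphi$ given by
\[
F^{-1}_{\varphi(\mu)}=F^{-1}_{\psi_\#(\mu)}+F^{-1}_\nu\qquad(\mu\in\Wp(\R))
\]
with $\psi\in\isom(\R)$ and $\nu\in\Wp(\R)$. Such a map is surjective if and only if $\nu$ is a Dirac mass, and then it is a trivial isometry.
\end{theorem}

\begin{proof}
These maps are isometric embeddings by \eqref{eq:quantile}, and they are trivial isometries when $\nu$ is a Dirac mass. The rest is Claim \ref{claim:reduction}, in which $\varphi_0=\id$ by Proposition \ref{prop:identity}.
\end{proof}

\subsection{$p=2$ -- The exotic flow}\label{ss:two}
In $\Wt(\R)$ the function $H$ of Claim \ref{claim:key} vanishes identically, and two-point measures can move. Following Kloeckner \cite{K}, we parametrize those with mean $0$ and variance $1$ by $s\in\R$:
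\[
u_s=
\begin{cases}
-e^{s} & \text{on } (0,a_s),\\
e^{-s} & \text{on } [a_s,1),
\end{cases}
\qquad\text{where } a_s=\frac1{1+e^{2s}}.
\]
For $s\geq t$ we have $\langle u_s,u_t\rangle=\langle u_s-e^{-s},u_t\rangle=(e^s+e^{-s})a_se^t=e^{t-s}$. Thus
\begin{equation}\label{eq:gram}
\langle u_s,1\rangle=0,\qquad\langle u_s,u_t\rangle=e^{-|s-t|}\qquad(s,t\in\R).
\end{equation}
The functions $1$ and $u_s$ span a dense subspace of $L^2(0,1)$. So for each $\tau\in\isom(\R)$ there is a unique orthogonal operator $U_\tau$ with $U_\tau1=1$ and $U_\tau u_s=u_{\tau(s)}$. The nondecreasing step functions are the finite sums $c+\sum c_iu_{s_i}$ with $c\in\R$ and $c_i\geq0$. Hence $U_\tau$ restricts to an isometry of $\Wt(\R)$. It fixes every Dirac mass, so it is nontrivial unless $\tau=\id$. Kloeckner's exotic isometry $\Phi^q$ is $U_\tau$ with $\tau(s)=s+q$.

\begin{theorem}[{\cite[Theorem 1.1]{K}, \cite[Theorem 3.18]{GTV1}}]
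The isometries of $\Wt(\R)$ are the maps $\psi_\#U_\tau$ with $\psi,\tau\in\isom(\R)$, and they form a semidirect product $\isom(\R)\ltimes\isom(\R)$. For $q\in\R$, $f\in\Wt(\R)$ and $0<x<1$,
\begin{equation}\label{eq:flow}
(\Phi^qf)(x)=(1-e^q)\,m(f)+\big(e^q+(e^{-q}-e^q)y\big)f(y)+(e^q-e^{-q})\int_0^yf,
\end{equation}
where $y=e^{2q}x/\big(1+(e^{2q}-1)x\big)$.
\end{theorem}

\begin{proof}
By Claim \ref{claim:reduction}, it suffices to classify the isometries $\varphi$ that fix the constants. Such a map preserves inner products and means, and it is affine. It therefore permutes the extreme rays of the cone $C=\{f\in\Wt(\R):m(f)=0\}$.

These rays are exactly those spanned by the functions $u_s$. Indeed, if $u_s=f+g$ with $f,g\in C$, then $f$ is constant on $(0,a_s)$ and on $[a_s,1)$, so it is a multiple of $u_s$. On the other hand, let $f\in C$ take three values $c'<c<c''$. Subtracting their means from $\min(f,c)$ and $\max(f,c)$, we obtain two elements of $C$ that have sum $f$ and are not multiples of $f$.

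It follows that $\varphi(u_s)=u_{\tau(s)}$ for a bijection $\tau$ of $\R$, which is an isometry by \eqref{eq:gram}. Lemma \ref{lem:affine} and the density of step functions give $\varphi=U_\tau$. Restriction to the Dirac masses is thus a homomorphism $\isom(\Wt(\R))\to\isom(\R)$ with kernel $\{U_\tau\}\cong\isom(\R)$, and it is split by $\psi\mapsto\psi_\#$.

The map $x\mapsto y$ is an increasing diffeomorphism of $[0,1]$ that sends $a_{s+q}$ to $a_s$. In particular, the right-hand side of \eqref{eq:flow}, with $m(f)=\int_0^1f$, defines a bounded operator on $L^2(0,1)$. This operator fixes $1$. For $f=u_s$ the integral in \eqref{eq:flow} equals $-e^sy$ if $y<a_s$, and $-e^{-s}(1-y)$ otherwise. The right-hand side is then $-e^{s+q}$ if $x<a_{s+q}$, and $e^{-s-q}$ otherwise. So the operator sends $u_s$ to $u_{s+q}$, and \eqref{eq:flow} holds almost everywhere. Both sides are right-continuous, so it holds everywhere.
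\end{proof}

\end{document}
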